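# A short proof of the FPTAS for multi-mode systems with discrete costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mousa, Schewe and Wojtczak showed that time-bounded optimal control of one-dimensional multi-mode systems with discrete costs has a fully polynomial-time approximation scheme (FPTAS). Their proof uses five operations on schedules, a catalogue of 44 patterns, a constant-factor approximation, and a knapsack reduction for each pattern. We replace these by a count of the tight constraints at a vertex of a polytope, followed by one standard dynamic program. We also show that the catalogue misses a case, and we give short proofs of the other complexity results in their abstract.

## 1. The theorem and what is new

A *one-dimensional multi-mode system* has $n$ modes. Mode $m$ has a slope $a_m$, a running cost $c_m\ge0$ and a switching cost $d_m\ge0$. We are also given a safe interval $[V_{\min},V_{\max}]$ of positive length, an initial state $x_0$ in it, and a horizon $T>0$. All data are rational and written in binary. We rescale the interval to $[0,1]$ and call $0$ and $1$ the *walls*.

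A *schedule* is a sequence of *actions* $(m_1,t_1),\dots,(m_k,t_k)$ with $t_i\ge0$. Its states, duration and cost are
$$x_i=x_{i-1}+a_{m_i}t_i,\qquad \sum_i t_i,\qquad \sum_i\bigl(d_{m_i}+c_{m_i}t_i\bigr).$$
It is *safe* if every $x_i$ lies in $[0,1]$. Allowing $t_i=0$ is harmless, since such actions can be deleted without raising the cost. Let OPT be the infimum of the costs of safe schedules of duration exactly $T$, or $\infty$ if there are none.

A schedule may need exponentially many actions. Our algorithm therefore writes a repeated pair of actions once, with its multiplicity in binary.

**Theorem 1** ([1, Theorem 9]). *Given a one-dimensional system and a rational $\rho>0$, one can compute a safe schedule of duration $T$ and cost at most $(1+\rho)\,\mathrm{OPT}$, or report that no safe schedule of duration $T$ exists. The running time is polynomial in the input size and $1/\rho$.*

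### Previous work

Alur, Trivedi and Wojtczak [4] studied the model without switching costs. Mousa, Schewe and Wojtczak proved NP-completeness and gave an FPTAS, first when there is a single, cost-free descending mode [2], and then in general [1]. See also Mousa's thesis [3]. The proof in [1] is the simplest I know of. It has three stages.

1. Five operations (rearrange, shift, shift-down, resize and wedge) are combined in a six-step procedure that rewrites a schedule into one of 44 patterns.
2. An $O(n^7)$ algorithm estimates OPT within a factor of 3.
3. For each pattern, this estimate is used to discretise the remaining continuous parameter and build a 0-1 knapsack instance. A knapsack FPTAS is then called.

### What is new

**Section 2 is a complete proof of Theorem 1.** It needs no catalogue, no preliminary approximation, no discretisation of durations and no knapsack theorem. Its only outside ingredient is the elementary description of the vertices of a polyhedron.

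Two observations give the saving. First, optimising all durations at once does the work of the rewriting procedure. Second, a schedule that runs too long can be cut off at time $T$. This lets us collect all the irregular behaviour of a schedule into one monotone function, which we evaluate exactly.

The remaining sections are not used in that proof.

- Section 3 derives the other one-dimensional complexity results of [1] and improves the factor 3 to 2.
- Section 4 shows that the catalogue of 44 patterns is incomplete, and repairs it.
- Section 5 proves the NExpTime and PSpace bounds of [1] in arbitrary dimension.

The tools are classical. Leaps come from [1, 2]. Extreme-point arguments that leave one fractional quantity are familiar from lot sizing [5] and covering problems [6]. Cost rounding goes back to Ibarra and Kim [7], and we use it in the budget form of van Hoesel and Wagelmans [8].

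## 2. Proof of Theorem 1

### 2.1 Counting tight constraints

Call an action *tight* if it has nonzero slope and ends at a wall.

**Lemma 2.** *Every safe schedule of duration $T$ can be replaced, at no greater cost, by one in which all durations are positive and at most one action is not tight.*

*Proof.* Among the safe schedules of duration $T$ and no greater cost, take one with the fewest actions. Fix its modes $m_1,\dots,m_k$ and let the durations vary. The safe choices form the nonempty polytope in $\mathbb R^k$ defined by
$$\sum_i t_i=T,\qquad t_i\ge0\ \text{ for all } i,\qquad 0\le x_i\le1\ \text{ for all } i \text{ with } a_{m_i}\ne0 .$$
Here each $x_i$ is an affine function of $t$. An action of slope zero needs no safety constraint, because it does not move the state.

The cost is affine in $t$, so it is minimised at a vertex. At that vertex at least $k$ constraints hold with equality. One is $\sum_i t_i=T$. None is $t_i\ge0$, by the minimality of $k$. So at least $k-1$ are safety constraints, and each action accounts for at most one of these. ∎

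A *crossing* is an action that goes from one wall to the other. A *leap* is a pair of consecutive crossings, so it returns to the wall where it began. Its *type* consists of its ascending mode $u$ and its descending mode $v$. Number the types $\ell=1,\dots,r$, where $r\le n^2$. A leap of type $\ell=(u,v)$ has duration and cost
$$\tau_\ell=\frac1{a_u}+\frac1{|a_v|},\qquad p_\ell=d_u+d_v+\frac{c_u}{a_u}+\frac{c_v}{|a_v|}.$$
A leap of any type can be inserted at either wall: ascend first at $0$, and descend first at $1$.

A *core* is a safe schedule from $x_0$ that has at most five actions and has a wall among its states.

**Lemma 3.** *A schedule as in Lemma 2 is either a single action, or becomes a core when some leaps are deleted.*

*Proof.* Let $k\ge2$. Some action is tight, so the schedule visits a wall. Choose $j$ so that all actions other than the $j$-th are tight. For $i\notin\{1,j,j+1\}$, actions $i-1$ and $i$ are both tight, so action $i$ is a crossing.

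These crossings form at most two contiguous blocks. Delete leaps until each block has at most one crossing. Each deletion preserves safety and leaves a visit to a wall. At most $3+2$ actions remain. ∎

### 2.2 A formula for the optimum

Define
$$g(s)=\text{the least cost of a core of duration at least }T-s,$$
with $g(s)=\infty$ if there is no such core. By definition, **$g$ is nonincreasing**.

We can compute $g(s)$, with a core attaining it, in $O(n^5)$ arithmetic operations. Enumerate the core's mode sequence, the index of a state at a wall, and that wall. What remains is a linear program with at most five nonnegative variables, a bounded number of constraints and a nonnegative objective. Solve it by inspecting its vertices.

Let $C_1$ be the least cost of a safe one-action schedule $(m,T)$, or $\infty$ if there is none. Put $N_\ell=\lfloor T/\tau_\ell\rfloor$ and $Z=\prod_{\ell=1}^r\{0,\dots,N_\ell\}$. Then
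$$\mathrm{OPT}=\min\Bigl\{\,C_1,\ \min_{z\in Z}\bigl[\,p\cdot z+g(\tau\cdot z)\,\bigr]\Bigr\}.\tag{1}$$

To prove "$\ge$", apply Lemmas 2 and 3 to any safe schedule of duration $T$. A single action costs at least $C_1$. Otherwise, let $z_\ell$ count the deleted leaps of type $\ell$. Then $z\in Z$ and the leaps cost $p\cdot z$. The core has duration $T-\tau\cdot z$, so it costs at least $g(\tau\cdot z)$.

To prove "$\le$", note that $\mathrm{OPT}\le C_1$. Given $z$ with $g(\tau\cdot z)<\infty$, take a core attaining this value. At one of its visits to a wall, insert $z_\ell$ leaps of each type $\ell$. The result is safe and lasts at least $T$. Cut it off at time $T$, which preserves safety and does not raise the cost. With multiplicities in binary, this construction takes polynomial time.

### 2.3 Rounding

**Lemma 4.** *In time polynomial in the input size and $1/\rho$, one can compute a list $Z'\subseteq Z$ such that for every $z\in Z$ some $z'\in Z'$ satisfies*
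$$\tau\cdot z'\ge\tau\cdot z\qquad\text{and}\qquad p\cdot z'\le(1+\rho)\,p\cdot z .$$

*Proof.* If no $p_\ell$ is positive, list only $N=(N_1,\dots,N_r)$. Otherwise let $p_{\min}$ be the least positive $p_\ell$. Do the following for each $B=p_{\min},2p_{\min},4p_{\min},\dots$ not exceeding $\max(p_{\min},p\cdot N)$.

Put $\delta=\rho B/r$ and $Q=\lceil 2r/\rho\rceil+r$, and pay for leaps in coins of value $\delta$. Spending $j$ coins on type $\ell$ buys
$$b_\ell(j)=\min\{N_\ell,\lfloor j\delta/p_\ell\rfloor\}$$
leaps, where $b_\ell(j)=N_\ell$ if $p_\ell=0$. Let $F_\ell(q)$ be the longest total duration that at most $q$ coins can buy from the first $\ell$ types. Then
$$F_0(q)=0,\qquad F_\ell(q)=\max_{0\le j\le q}\bigl[F_{\ell-1}(q-j)+\tau_\ell\, b_\ell(j)\bigr].$$
For each $q=0,\dots,Q$, list a purchase $z'$ attaining $F_r(q)$. This takes $O(rQ^2)$ operations on numbers of polynomial length, and there are polynomially many values of $B$.

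Now let $z\in Z$ and $P=p\cdot z$. If $P=0$, the purchase listed for $q=0$ works. Otherwise choose $B$ with $B\le P<2B$. Spending $\lceil p_\ell z_\ell/\delta\rceil$ coins on each type $\ell$ buys at least $z_\ell$ leaps of that type. The total number of coins is
$$q\le P/\delta+r\le Q .$$
The purchase $z'$ listed for this $q$ has $\tau\cdot z'\ge\tau\cdot z$ and $p\cdot z'\le q\delta\le P+\rho B\le(1+\rho)P$. ∎

### 2.4 The algorithm

*Evaluate (1) with $Z'$ in place of $Z$. Output the schedule belonging to the least term, or report infeasibility if all terms are infinite.*

This takes polynomial time. If $\mathrm{OPT}=C_1$, the answer is exact. Otherwise let $z$ attain the minimum in (1), and take $z'$ from Lemma 4. Since $g$ is nonincreasing and nonnegative,
$$p\cdot z'+g(\tau\cdot z')\ \le\ (1+\rho)\,p\cdot z+g(\tau\cdot z)\ \le\ (1+\rho)\,\mathrm{OPT}.$$
This proves Theorem 1. ∎

## 3. The other one-dimensional results

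**Corollary 5** ([1, Theorem 7]). *If OPT is finite, it is attained. Deciding whether $\mathrm{OPT}\le C$ is NP-complete.*

*Proof.* Formula (1) is a minimum of finitely many terms, and each finite term comes with a schedule of no greater cost. So OPT is attained. Guessing $z$ shows membership in NP.

Hardness is due to [2], but a direct reduction is short. It is NP-complete to decide whether a positive integer $T$ is a nonnegative integer combination of given positive integers $w_i$ [10]. For each $i$, take two modes with slopes $\pm1/w_i$, running cost $0$ and switching cost $w_i$. Let $x_0=0$.

A safe action in either mode costs $w_i$ and lasts at most $w_i$. So a safe schedule of duration $T$ and cost at most $T$ has cost exactly $T$, which expresses $T$ as the required combination. Conversely, any such combination is realised at cost $T$ by alternating upward and downward crossings. ∎

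**Corollary 6** (improving [1, Theorem 8]). *If OPT is finite, a safe schedule of duration $T$ and cost at most $2\,\mathrm{OPT}$ can be found in $O(n^7)$ arithmetic operations, counting integer rounding as one operation.*

*Proof.* Evaluate $C_1$ and $g(0)$. For each type $\ell$, also minimise $p_\ell y+g(\tau_\ell y)$ over real $y\ge1$. This adds one variable to each of the linear programs for $g$. Insert $\lceil y\rceil\le2y$ leaps of type $\ell$ into the resulting core and cut off at $T$. Return the cheapest schedule found.

If (1) is attained by $C_1$ or by $z=0$, this is optimal. Otherwise let $z\ne0$ attain it, and let $\ell$ minimise $p_\ell/\tau_\ell$ among the types with $z_\ell>0$. Then $y=\tau\cdot z/\tau_\ell$ satisfies $y\ge1$ and $p_\ell y\le p\cdot z$. So the minimum for $\ell$ is at most OPT, and rounding at most doubles it. ∎

**Corollary 7** ([1, Theorem 6]). *For an infinite horizon, a safe schedule of least long-run average cost can be found in logarithmic space, if a safe schedule exists.*

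*Proof.* Let $\lambda$ be the least among the ratios $p_\ell/\tau_\ell$ and the running costs of modes of slope zero. If there are no such numbers, all slopes have the same strict sign and no safe infinite schedule exists.

Otherwise the average $\lambda$ is achieved by staying in one mode of slope zero, or by moving to a wall and repeating one leap. For the lower bound, let $\Delta$ bound $1/|a_m|$ over all nonzero slopes. By Lemmas 2 and 3, every safe schedule of duration $t$ costs at least $\lambda(t-5\Delta)$. So $\lambda$ is optimal.

Finding the minimiser only requires comparing arithmetic expressions of constant size in the input numbers, which takes logarithmic space. ∎

## 4. The catalogue of 44 patterns

Theorem 5 of [1] asserts that every safe schedule with at least three actions can be replaced, at no greater cost, by a head, some leaps and a tail, in one of 44 combinations. All these combinations visit the lower wall. The next example shows that the list is incomplete.

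**Proposition 8.** *There is a feasible instance in which every optimal schedule has three actions and avoids the lower wall.*

*Proof.* Take the safe interval $[0,4]$, $x_0=2$, $T=305$ and these modes.

| mode | slope | running cost | switching cost |
|---|---|---|---|
| fast | $1$ | $0$ | $1.5$ |
| slow | $0.01$ | $2$ | $1000$ |
| down | $-1$ | $3$ | $1000$ |

The schedule (fast, 2), (down, 3), (slow, 300) has states $2,4,1,4$ and costs $2610.5$.

Consider any safe schedule of duration 305 and no greater cost. At most two of its actions are slow or down. Without a down action it would last at most 200, and without a slow action at most 18. So it has exactly one of each.

Let $\alpha,\beta,h$ be the total distances travelled in the fast, slow and down modes. Then
$$\alpha+100\beta+h=305,\qquad h\le4,\qquad \alpha+\beta\le2+h .$$
These give $\alpha+h\le10$, hence $\beta\ge2.95$, and therefore $h\ge\alpha+0.95$ and $\alpha\le3.05$. With $\nu$ fast actions, the cost is $2610+E$, where
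$$E=h-2\alpha+1.5\,\nu\le0.5 .$$
If $\nu=0$ then $E\ge0.95$, and if $\nu\ge2$ then $E\ge0.9$. So $\nu=1$, and there are three actions.

Suppose the down action ends at 0. If the fast action precedes it, then $\alpha\le2$ and $h\ge2+\alpha$, so $E\ge1.5$. Otherwise it is the first action, because $\beta>2$ prevents the slow action from preceding it. Then $h=2$ and $\alpha\le1.05$, so $E\ge1.4$. Both cases contradict $E\le0.5$. ∎

Lemma 2 shows that this is the only missing case. Return to the interval $[0,1]$ and write the states of a schedule as a word. Use $x$ for the initial state and $y$ for a later interior state, so that $xx$ denotes an initial action of slope zero. The patterns of [1] are as follows.

| | regular | exceptional |
|---|---|---|
| heads | empty, $x0$, $x10$ | $xx0$, $xx10$, $xy0$, $xy10$, $x1y0$ |
| tails | empty, $01$ | $0y$, $0y1$, $01y$, $0y0$, $0y01$, $0y10$, $01y0$, $01y01$ |

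The heads $xy0$ and $xy10$ each count twice, according to the sign of $y-x$. At most one of the head and the tail is exceptional, which gives $3\cdot2+7\cdot2+3\cdot8=44$ combinations.

**Corollary 9.** *Every safe schedule can be replaced, with the same duration and no greater cost, by one that has at most two actions, or has the form $x1y1$, or follows one of the 44 combinations.*

*Proof.* Apply Lemma 2. If there is an action of slope zero, move it to the front. Apart from one occurrence of $xx$ or of $y$, every action now moves to a wall. If the word avoids 0, it has at most two actions or is $x1y1$.

Otherwise, replace a loop $1y1$, if present, by the same two actions in reverse order at a visit to 0. Cut the word at its visits to 0. The first piece is a listed head, unless it is just a wait at $x=0$. In that case we join it to the next leap to form $xx10$; if there is no leap, the schedule has at most two actions.

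The last piece is empty, $01$, $0y$, $0y1$ or $01y$. All middle pieces are leaps, except possibly one of the form $0y0$, $0y10$ or $01y0$, which we move after the leaps. This gives a listed tail or $0y101$. Exchanging the two ascents of $0y101$ gives a leap followed by $0y1$. ∎

## 5. Arbitrary dimension

Now the slopes $a_m$ are vectors and the safe set $S$ is a box. Put $a_*=\max_m\|a_m\|_\infty$. Call mode $m$ *free* if $d_m=0$, and *paid* otherwise.

A *step* is a vector $u\in\mathbb R^n_{\ge0}$ of durations, supported either on the free modes or on one paid mode. This choice is its *kind*. The step moves the state by $\sum_m u_ma_m$ and lasts $\sum_m u_m$. It costs $c\cdot u$, plus $d_m$ if its kind is the paid mode $m$.

Following [1], a sequence of steps is an *abstract schedule*. It is *limit-safe* if every step ends in $S$. An ordinary schedule is *$\varepsilon$-safe* if all its states are at $\ell_\infty$-distance less than $\varepsilon$ from $S$. Throughout this section, schedules have duration $T$ and "poly" means a fixed polynomial in the input size.

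**Theorem 10** ([1, Theorems 3 and 4]). *Suppose a limit-safe abstract schedule exists.*

*(a) An optimal one exists and can be found in nondeterministic exponential time. That is, every successful branch outputs a limit-safe abstract schedule, and some branch outputs an optimal one.*

*(b) Given $\varepsilon>0$, an $\varepsilon$-safe schedule costing at most that optimum plus $\varepsilon$ can be printed using polynomial space.*

Both parts rest on a length bound. Its forward-and-backward strategy follows [4] and the sketch in [1], and is also used for continuous Petri nets [9]. Here one selection of linearly independent steps replaces the iterated mode elimination and target search of [1]. We use the standard fact that a finite optimum of a rational linear program has bit length polynomial in the size of the program [11, Chapter 10].

**Lemma 11.** *If a limit-safe abstract schedule exists, then one exists with at most $2^{\mathrm{poly}}$ steps.*

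*Proof.* Let $u_1,\dots,u_k$ be limit-safe, with states $x_0,\dots,x_k$. Each inequality defining $S$ has a *slack*, which is an affine function of the state. Call a slack *frozen* if it vanishes at every $x_i$.

Keep only the steps that are not in the linear span of their predecessors. There are at most $n$. Multiply the $j$-th kept step by $\eta^j$, and run these steps from $x_0$. For small $\eta>0$ they stay in $S$ and end at a point $y$ where every non-frozen slack is positive:

- A frozen slack is changed by no step.
- A slack that is positive at $x_0$ stays positive.
- For any other slack, the first original step that changes it increases it. That step is not in the span of its predecessors, so it is kept. For small $\eta$ it outweighs all later steps.

The same argument with time reversed gives at most $n$ steps that lead within $S$ to $x_k$ from a point $y'$ where every non-frozen slack is positive. Subtract both sets of scaled steps from $\sum_i u_i$. For $\eta\le1/2$, the remainder $w$ is a nonnegative combination of the $u_i$, and it moves $y$ to $y'$.

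Now treat the at most $2n$ short steps and $w\ge0$ as unknowns. Fix the kinds of the steps, and allow $w$ only the modes used for positive time in the original schedule. Require that the total duration is $T$, that all states lie in $S$, and that every non-frozen slack is at least $\gamma$ at both ends $y,y'$ of $w$. Maximise $\gamma\le1$. This linear program has polynomial size and a positive optimum, so an optimal solution has $\gamma\ge2^{-\mathrm{poly}}$.

In that solution, replace $w$ by $L=1+\lceil Ta_*/\gamma\rceil$ rounds $w/L$. In each round, run the paid modes one at a time and then take one free step. Each round starts and ends on the segment $[y,y']\subseteq S$. Its paid steps do not change frozen slacks, since these modes were used singly in the original schedule. They change any other slack by at most $Ta_*/L\le\gamma$ in total. The result is limit-safe and has at most $2n+(n+1)L$ steps. ∎

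*Proof of Theorem 10.* (a) The schedule from Lemma 11 costs at most $2^{\mathrm{poly}}$, while every paid step costs at least $2^{-\mathrm{poly}}$. After merging adjacent free steps, every schedule of no greater cost therefore has at most $K=2^{\mathrm{poly}}$ steps. For each sequence of at most $K$ kinds, the best durations solve a linear program over a compact set. So the optimum is attained. Guess the sequence and solve its program.

(b) List the at most $nK$ durations of an optimal abstract schedule in order. Round their partial sums down to multiples of $\delta=T/2^b$. Each duration changes by less than $\delta$ and stays nonnegative. Zero durations stay zero, and the total stays $T$. Choose $b$, polynomial in the input size and the length of $\varepsilon$, so that
$$nK\delta\,\max\{a_*,\max_m c_m\}\le\varepsilon/2 .$$
Then each state moves by at most $\varepsilon/2$, and the cost rises by at most $\varepsilon/2$.

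Form a graph whose vertices record the number of steps taken (at most $K$), the number of paid steps in each mode, and the time spent in each mode (a multiple of $\delta$ in $[0,T]$). A vertex has polynomially many bits and determines the current state and cost. Keep the vertices whose state is within $\varepsilon/2$ of $S$, and let the edges be steps. This graph is acyclic, and the rounded schedule is a path from the all-zero vertex.

By Savitch's theorem [12], reachability in this graph is decidable in polynomial space. Find the cheapest reachable vertex of total time $T$. Print a path to it by repeatedly taking the first successor from which it is still reachable.

While printing, replace each free step $u$ by $L>2Ta_*/\varepsilon$ rounds $u/L$, each run mode by mode. This leaves the cost unchanged and strays less than $\varepsilon/2$ from the segment traversed by $u$. The printed schedule is therefore $\varepsilon$-safe and has the required cost. ∎
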